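# Nonnegative Low-rank Clustering Has No Spurious Local Minima Once Its Columns Are Balanced

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonnegative low-rank factorization of the $K$-means semidefinite program has been conjectured to exhibit benign nonconvexity whenever the semidefinite program recovers a planted Gaussian mixture. We disprove this conjecture, and then prove that a simple modification makes it true. The modification requires the columns of the factor to have equal sums and moves the trace constraint into the objective. Consider any fixed number of equal-sized clusters, in any dimension, with a bounded ratio between center distances. Once the signal-to-noise ratio exceeds a constant, the modified problem has a unique second-order critical point up to column permutation. Above the sharp information-theoretic threshold, this point is the planted clustering. Damped projected gradient descent converges to it from almost every starting point. The proof rests on a deterministic stability theorem, which also covers the stochastic block model at its exact recovery threshold and the recovery of cluster matrices under the restricted isometry property.

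## 1 Introduction

Local search on a factored matrix $UU^T$ is usually justified by *benign nonconvexity*, the property that all second-order critical points are globally optimal [6, 7]. Zhang [1] showed that the standard route to such results fails under the constraint $U\ge0$. Spurious local minima appear when the ground truth has rank two, or when the measurements are perturbed by an arbitrarily small amount, and overparameterization does not remove them.

The observation that prompted [1] was left unexplained. Nonnegative low-rank methods for $K$-means appear to recover Gaussian mixtures from arbitrary starting points, down to the separation at which recovery becomes impossible [2, 3]. Zhang suggested that some normalization might be responsible. This leads to the question: *Can a nonnegative low-rank factorization have a benign landscape throughout the regime in which the clusters can be recovered?*

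We show that it can, although the normalization in current use is not sufficient.

- The existing formulation has spurious local minima above the recovery threshold, at every search rank, with or without a logarithmic barrier (Theorem 1).
- With balanced columns, the landscape is benign at a *constant* signal-to-noise ratio. Its minimizer is the planted clustering down to the *sharp* threshold (Theorem 2). No overparameterization is needed.
- Damped projected gradient descent finds this minimizer from almost every starting point (Theorem 3).
- The balanced landscape is stable under perturbation (Theorem 4). This gives benign landscapes for community detection and for nonnegative recovery from partial observations, at every rank (Corollaries 5 and 6).

### 1.1 Nonnegative factorization for $K$-means

Let $G_1,\dots,G_K$ partition $\{1,\dots,n\}$, with $K\ge2$ and smallest cluster size $m$. Let $H\in\{0,1\}^{n\times K}$ be the membership matrix, and let $Z_\star=H(H^TH)^{-1}H^T$ be the *cluster matrix*. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the spectral norm, and $\mathbf 1$ for a vector of ones.

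In a *balanced Gaussian mixture*, all clusters have size $m=n/K$, and the rows of $X\in\mathbb R^{n\times d}$ are
$$x_i=\theta_a+\sigma z_i\quad\text{for } i\in G_a,\qquad z_i\sim N(0,I_d)\text{ independent}.$$
The separation and the signal-to-noise ratio are
$$\Delta=\min_{a\ne b}\|\theta_a-\theta_b\|,\qquad s=\frac{\Delta^4}{8\sigma^2(\Delta^2+2\sigma^2d/m)}.$$
Chen and Yang [4] proved that exact recovery has a sharp threshold at
$$\Delta^2=4\sigma^2\Big(1+\sqrt{1+Kd/(n\log n)}\Big)\log n,$$
which is the same as $s=\log n$. They also proved that the semidefinite program of Peng and Wei [5] attains it. The nonnegative factorization of that program is
$$\min_{U\in\mathbb R_+^{n\times r}}\ -\langle XX^T,UU^T\rangle-\mu\sum_{i,j}\log U_{ij}\quad\text{subject to}\quad UU^T\mathbf 1=\mathbf 1,\quad\|U\|^2=K.\tag{1}$$
Zhuang et al. [2] proved local convergence of an algorithm for $\mu=0$. Xu et al. [3] introduced the barrier $\mu>0$. Their global guarantees rest on the hypothesis [3, Assumption 1] that, in the exact recovery regime, all approximate second-order critical points of (1) lie near a global optimum.

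Other nonconvex formulations of clustering are known to have bad local optima when $K\ge3$ [8, 9]. For two communities, McRae et al. [10] obtained benign landscapes near the exact recovery threshold, using a factorization without sign constraints. For more communities, Wang et al. [11] reached the threshold from a sufficiently accurate initial point.

Constraints on cluster mass go back at least to [12], and regularized versions appear in [13, 14]. The closest result to ours is due to Luo and Mixon [15], who proved that the *expected* balanced $K$-means objective has no spurious local minima. Their finite-sample guarantees depend on the initialization. The passage from an expected objective to a perturbed one is the step that [1] shows can fail under nonnegativity.

### 1.2 Breakdown of the conjectured benign landscape

We first show that (1) is not benign.

**Theorem 1.**

(a) *Let $\mu=0$ and $r\ge K\ge2$, and let $X$ be arbitrary. For every partition into $K$ nonempty parts of which one is a singleton, (1) has a local minimizer $U_0$ such that $U_0U_0^T$ is the cluster matrix of that partition.*

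(b) *Fix $\mu>0$, $\sigma>0$ and $r>K\ge5$. There is a constant $L$ with the following property. Consider balanced Gaussian mixtures with $d\le n$ in which $\|\theta_1-\theta_2\|=\Delta$ and all other center distances lie in $[L\Delta,KL\Delta]$. If $\Delta\to\infty$ and $\Delta^2=o(n)$, then with probability $1-o(1)$, problem (1) has a local minimizer at distance at least $1/3$ from every global minimizer.*

Part (b) allows $\Delta$ to be any fixed multiple of the Chen–Yang threshold, so it refutes the hypothesis of [3].

### 1.3 Landscape stability under column balancing

In the counterexamples, some columns of $U$ carry almost no mass. We prevent this by requiring equal column sums. Together with $UU^T\mathbf 1=\mathbf 1$, this gives the transportation polytope
$$\mathcal P=\Big\{U\in\mathbb R_+^{n\times r}:\ U\mathbf 1=\sqrt{r/n}\,\mathbf 1,\ \ U^T\mathbf 1=\sqrt{n/r}\,\mathbf 1\Big\}.$$
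We also replace the trace constraint by a penalty:
$$\min_{U\in\mathcal P}\ -\langle XX^T,UU^T\rangle+\Lambda\|U\|^2,\qquad \Lambda=\sigma^2d+\tfrac12\lambda m\Delta^2.\tag{2}$$
Remark 11 explains how to choose $\Lambda$ from the data. After division by $m\Delta^2$, problem (2) takes the form
$$\min_{U\in\mathcal P}\ f(U)=\tfrac12\langle C+\lambda I,UU^T\rangle\tag{3}$$
with $C=2(\sigma^2dI-XX^T)/(m\Delta^2)$.

Suppose the clusters have equal size and $r=qK$ for an integer $q\ge1$. A *planted factor* is a matrix $U_\star=H\Sigma/\sqrt{qm}$, where $\Sigma\in\{0,1\}^{K\times r}$ has column sums $1$ and row sums $q$. Planted factors lie in $\mathcal P$, satisfy $U_\star U_\star^T=Z_\star$, and are column permutations of one another. Second-order critical points and their approximate version, $\epsilon$-critical points, are defined in Section 2.

**Theorem 2.** *Fix $K\ge2$, a multiple $r$ of $K$, $\kappa\ge1$ and $0<\lambda\le1/20$. There are constants $s_0,\epsilon_0>0$ such that the following holds as $n\to\infty$. Consider balanced Gaussian mixtures of any dimension with $s\ge s_0$ and $\max_{a,b}\|\theta_a-\theta_b\|^2\le\kappa\Delta^2$.*

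(a) *With probability $1-o(1)$, problem (2) has exactly one second-order critical point up to column permutation, namely its global minimizer.*

(b) *With probability at least $1-e^{-\lambda s}-o(1)$, every $\epsilon$-critical point $U$ of $f$ with $\epsilon\le\epsilon_0$ satisfies, for some planted factor,*
$$\|U-U_\star\|^2\le 2\epsilon/\lambda+e^{-(1-10\lambda)s}.$$

(c) *If $(1-10\lambda)s\ge\log n$, then with probability $1-o(1)$ the second-order critical points are exactly the planted factors.*

Since $\lambda$ can be arbitrarily small, part (c) reaches the information-theoretic threshold. When $\sigma^2d\ll m\Delta^2$, the exponent $s\approx\Delta^2/(8\sigma^2)$ in part (b) is the minimax exponent for misclassification [16].

If the barrier of (1) is added to (2), its second-order critical points are $\epsilon$-critical for $f$ with $\epsilon=\mu Kr/\Delta^2$. Thus, on the same data as in Theorem 1(b), and with the same $\mu$, all of them lie within $o(1)$ of a planted factor.

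In constrained problems, a benign landscape does not by itself make gradient methods succeed. Let $\Pi$ be the projection onto $\mathcal P$, and consider
$$U_{k+1}=(1-\tau)U_k+\tau\,\Pi\big(U_k-\eta\nabla f(U_k)\big).\tag{4}$$

**Theorem 3.** *Let $f$ be any quadratic function, let $0<\tau<1$, and let $\eta>0$ satisfy $\eta\nabla^2f\prec I$. For almost every $U_0\in\mathcal P$, the iteration (4) converges to a second-order critical point.*

In the setting of Theorem 2, the limit is therefore a global minimizer. Results of this type originate with Lee et al. [17], and the use of damping follows Davis and Drusvyatskiy [18]. Unlike [18], we do not assume that saddle points have an active manifold.

Theorem 2 follows from a deterministic statement about perturbed block matrices.

**Assumption A.** The cost in (3) has the form
$$C=\tfrac1mHDH^T+N+v\mathbf 1^T+\mathbf 1v^T.$$
Here $D$ is symmetric with zero diagonal and off-diagonal entries in $[1,\kappa]$, the matrix $N$ is symmetric with $\|N\|_{\rm op}\le\nu\le\lambda/2$, the vector $v$ is arbitrary, and $0<\lambda\le1/8$.

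For $i\in G_a$ and $b\neq a$, define the *margin* $g_{ib}$, and sum the shortfalls over all such pairs:
$$g_{ib}=D_{ab}+(NH)_{ib}-(NH)_{ia},\qquad \Gamma=\sum_{i,b}(3\lambda-g_{ib})_+.$$

**Theorem 4.** *Suppose that Assumption A holds.*

(a) *For any cluster sizes and any $r$, every second-order critical point of (3) satisfies*
$$\|UU^T-Z_\star\|^2\le\frac nm\Big(\frac{K-1}{r}+10\sqrt K\,\frac\nu\lambda\Big).$$

*Suppose further that the clusters have equal size, $K$ divides $r$, and $\nu\le\lambda^2/(8\kappa r^3)$.*

(b) *Every $\epsilon$-critical point with $\epsilon\le\lambda^3/(64\kappa^2r^4)$ satisfies, for some planted factor,*
$$\|U-U_\star\|^2\le\frac2\lambda\Big(\epsilon+\frac\Gamma m\Big)\le\frac2\lambda\big(\epsilon+K^2\nu^2\big).$$
*If all margins are at least $3\lambda$, the second-order critical points are exactly the planted factors.*

(c) *Put $\zeta=\lambda/(30\kappa K)$ and $h=2r^2\nu^2/(\lambda\zeta)$. Suppose that, for all $a\ne b$, no interval of length $h$ contains $g_{ib}$ for more than $\zeta m$ indices $i\in G_a$. Then (3) has exactly one second-order critical point up to column permutation.*

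Part (a) shows that overparameterization compensates for unknown and unequal cluster sizes. Part (b) has two further applications.

**Corollary 5.** *Let $A$ be the adjacency matrix of a stochastic block model with $K$ equal communities. Let the edge probabilities be $p_{\rm in}=\alpha\log n/n$ and $p_{\rm out}=\beta\log n/n$, with $\alpha>\beta>0$ and $K$ fixed and $\sqrt\alpha-\sqrt\beta>\sqrt K$. Take $C=-A/(m(p_{\rm in}-p_{\rm out}))$, a fixed multiple $r$ of $K$, and a sufficiently small constant $\lambda>0$. With probability $1-o(1)$, the second-order critical points of (3) are exactly the planted factors.*

Exact recovery is impossible when $\sqrt\alpha-\sqrt\beta<\sqrt K$ [19]. The second application returns to the measurement model of [1].

**Corollary 6.** *Let the clusters have equal size and let $K$ divide $r$. Suppose that the linear map $\mathcal A$ satisfies*
$$(1-\delta)\|M\|^2\le\|\mathcal A(M)\|^2\le(1+\delta)\|M\|^2\quad\text{whenever }\operatorname{rank}M\le2r+1,$$
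*with $\delta\le1/(512r^4)$. Then every second-order critical point on $\mathcal P$ of*
$$F(U)=\tfrac14\|\mathcal A(UU^T-Z_\star)\|^2-\tfrac14\|U^TU\|^2+\tfrac1{16}\|U\|^2$$
*satisfies $UU^T=Z_\star$.*

### 1.4 Organization

Section 2 states the optimality conditions. Section 3 proves Theorem 1, and Section 4 proves Theorem 4. Section 5 deduces Theorem 2 and the corollaries. Section 6 proves Theorem 3, and Section 7 discusses what remains open.

## 2 Preliminaries

### 2.1 Necessary conditions for local optimality

Call $\dot U$ *tangent* if its rows and columns all sum to zero. For $\epsilon\ge0$, a point $U\in\mathcal P$ is *$\epsilon$-critical* for a twice differentiable $f$ if
$$\langle\nabla f(U),U-U'\rangle\le\epsilon\quad\text{for all }U'\in\mathcal P,\tag{5}$$
and if every tangent $\dot U$ supported on the positive entries of $U$ satisfies
$$\langle\nabla^2f(U)[\dot U],\dot U\rangle\ge-\frac{\epsilon}{nr}\sum_{U_{ij}>0}\frac{\dot U_{ij}^2}{U_{ij}^2}.\tag{6}$$
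A *second-order critical point* is a $0$-critical point. Every local minimizer is one. Condition (6) is weaker than copositivity on the critical cone, as used in [1], and it can be checked by an eigenvalue computation.

Suppose $U>0$ is a second-order critical point of $f-\mu'\sum\log U_{ij}$. The left side of (5) then equals $\mu'\sum(1-U'_{ij}/U_{ij})\le\mu'nr$, and (6) is its second-order condition with $\epsilon=\mu'nr$. Hence $U$ is $\mu'nr$-critical for $f$. Taking $\mu'=\mu/(m\Delta^2)$ gives the statement after Theorem 2.

For problem (3), an $\epsilon$-critical point can be reached from any start in a number of steps polynomial in $n$, $r$, $1/\epsilon$ and $L_f=\|C+\lambda I\|_{\rm op}$. If (5) fails, a line search toward a violating $U'$ lowers $f$ by at least $\min\{\epsilon/2,\epsilon^2/(4rL_f)\}$. If (6) fails, scale the violating direction so that the sum in (6) is $1$. Both $U\pm\dot U$ are then feasible, and one of them lowers $f$ by at least $\epsilon/(2nr)$. The range of $f$ on $\mathcal P$ is at most $rL_f$.

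### 2.2 Gradients and Hessians

For $U\in\mathcal P$, the matrix $UU^T$ is doubly stochastic. Hence $0\preceq UU^T\preceq I$ and $\|U\|^2\le r$.

The identity $UU^T\mathbf 1=\mathbf 1$ holds on the whole affine hull of $\mathcal P$, so the term $v\mathbf 1^T+\mathbf 1v^T$ in Assumption A changes $f$ by a constant there. We may therefore take $v=0$. The derivatives of (3) are
$$\nabla f(U)=(C+\lambda I)U,\qquad\nabla^2f(U)[\dot U]=(C+\lambda I)\dot U.$$

## 3 Counterexamples without column balancing

Let $U$ be feasible for (1), and put $W=U\operatorname{diag}(U^T\mathbf 1)$. Then $W$ is row-stochastic. Write $w_j$ for its columns and $\pi_j=\mathbf 1^Tw_j/n$. If no column vanishes, the $j$th column of $U$ is $w_j/\sqrt{n\pi_j}$, and the trace constraint reads
$$T(W):=\sum_j\frac{\|w_j\|^2}{\mathbf 1^Tw_j}=K.$$
Conversely, any row-stochastic $W$ with nonzero columns defines such a matrix $U$. The matrix $Z=UU^T$ is doubly stochastic with trace $T(W)$, and $U$ is feasible when $T(W)=K$.

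### 3.1 No barrier

*Proof of Theorem 1(a).* Let $\{i_0\}$ be the singleton. Take the first $K-1$ columns of $W_0$ to be the indicators of the other parts, and let the remaining columns all equal $e_{i_0}/(r-K+1)$. Then $T(W_0)=K$, so $W_0$ defines a feasible $U_0$.

Each term of $T(W)$ is at most $\max_iW_{ij}$, with equality only if all nonzero entries of $w_j$ are equal. Near $W_0$, the unique largest entry of each column $j\ge K$ is $W_{i_0j}$. Therefore
$$T(W)\le K-1+\sum_{j\ge K}W_{i_0j}\le K.$$
Equality forces the first $K-1$ columns to be $0/1$-valued, and hence to equal those of $W_0$. It also forces the other columns to be supported on $i_0$. So every feasible $U$ near $U_0$ has $UU^T=U_0U_0^T$. ∎

### 3.2 Logarithmic barrier

The points above have no strictly positive feasible neighbors, so part (b) needs a different construction. We trap a minimizer in a region where $G_1$ and $G_2$ share one column.

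Put $t=\mu/(L\Delta)^2$ with $L\ge16$, so that $t\to0$ and $tn\to\infty$. In this subsection, implied constants depend on $K,r,\mu,\sigma$ but not on $L$, and $n$ is large in terms of $L$.

Merge the clusters into blocks $B_1=G_1\cup G_2$ and $B_k=G_{k+1}$ for $2\le k<K$. Give them the centers $(\theta_1+\theta_2)/2,\theta_3,\dots,\theta_K$, whose pairwise distances lie in $[L\Delta/2,KL\Delta]$. Write $X=M+Y+\Omega$, where the rows of $M$ are the block centers, $\Omega$ is the noise, and
$$Y=\sqrt{m/2}\;y(\theta_1-\theta_2)^T,\qquad y=(\mathbf 1_{G_1}-\mathbf 1_{G_2})/\sqrt{2m}.$$
We work on the event $\|\Omega\|_{\rm op}\le3\sigma\sqrt n$, which has probability $1-o(1)$ since $d\le n$. For a feasible $U>0$, define
$$\pi_{kj}=\frac1n\sum_{i\in B_k}W_{ij},\quad b_j=\pi_j-\max_k\pi_{kj},\quad\beta_j=\frac12\log\pi_j-\frac1n\sum_i\log W_{ij},\quad\alpha=\|U^Ty\|^2.$$

**Lemma 7.** *After division by $n$ and a shift independent of $U$, the objective of (1) is a function $\Phi$ satisfying*
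$$\mu\sum_j\Big(\beta_j+\frac{b_j}{16t}\Big)-\frac{\alpha\Delta^2}{K}-O(1)\ \le\ \Phi\ \le\ \mu\sum_j\Big(\beta_j+\frac{2K^2b_j}{t}\Big)-\frac{\alpha\Delta^2}{4K}+O(1).$$

*Proof.* Up to a constant, the barrier equals $n\mu\sum_j\beta_j$. Put
$$Q=\langle M,(I-Z)M\rangle,\qquad R=\langle Y,ZY\rangle=n\alpha\Delta^2/(2K).$$
Up to a constant, $-\langle X,ZX\rangle$ equals
$$Q-R+2\langle M,(I-Z)Y\rangle+2\langle(I-Z)M,\Omega\rangle-2\langle ZY,\Omega\rangle-\langle\Omega,Z\Omega\rangle.$$

Since $Z$ is doubly stochastic,
$$\langle M,(I-Z)Y\rangle=\tfrac12\sum_{i,i'}Z_{ii'}\langle M_i-M_{i'},Y_i-Y_{i'}\rangle,$$
and the analogous identity holds for $Q$. Rows of $Y$ differ by at most $\Delta$, while distinct rows of $M$ differ by at least $L\Delta/2$. So the first cross term is at most $4Q/L\le Q/4$ in absolute value.

The matrices $(I-Z)M$ and $ZY$ have rank at most $K$, and squared norms at most $Q$ and $R$. The next two cross terms are therefore bounded in absolute value by $Q/4+O(n)$ and $R/2+O(n)$. The last term is $O(n)$ because $\operatorname{tr}Z=K$. Hence the whole expression lies between $Q/2-2R-O(n)$ and $2Q-R/2+O(n)$.

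Finally, $\pi_jb_j\le\sum_{k\ne l}\pi_{kj}\pi_{lj}\le2\pi_jb_j$. The identity for $Q$ then gives
$$\frac\mu{8t}\sum_jb_j\le\frac Qn\le\frac{K^2\mu}{t}\sum_jb_j.\qquad∎$$

*Proof of Theorem 1(b).* Let $\ell=1-\sum_{j<K}\pi_{jj}$, and let $\mathcal R$ be the compact set of feasible $U$ with $\ell\le L^2t=\mu/\Delta^2$. On $\mathcal R$, each column $j<K$ has $\pi_j\ge1/(2K)$, and its heaviest block is $B_j$. Thus
$$\ell=\sum_{j<K}b_j+\sum_{j\ge K}\pi_j.\tag{7}$$
We have $\sqrt{2m}\,|y^Tw_j|\le n\pi_{1j}$ for all $j$, and $y^Tw_1=-\sum_{j>1}y^Tw_j$. It follows that
$$\alpha=\sum_j\frac{(y^Tw_j)^2}{n\pi_j}\le\sum_j\frac{|y^Tw_j|}{\sqrt{2m}}\le K\ell.$$
So $\alpha\Delta^2=O(1)$ on $\mathcal R$.

*Lower bound on the boundary.* Let $\rho_j$ be the fraction of all points that lie in the heaviest block of column $j$. Since $K\ge5$, we have $\rho_j\le2/5$. Jensen's inequality gives
$$\beta_j\ge-\tfrac12\log\pi_j\ge0,\qquad\beta_j\ge(\tfrac12-\rho_j)\log\pi_j-(1-\rho_j)\log b_j-\log2.$$
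Write $\log_+=\max\{\log,0\}$, and note that $x/16\ge2\log_+x-O(1)$. We obtain
$$\beta_j+\frac{b_j}{16t}\ge\begin{cases}(1-\rho_j)\log(1/t)+\frac1{10}\log_+(b_j/t)-O(1),&j<K,\\[2pt] \frac12\log(1/t)+\frac1{10}\log_+(\pi_j/t)-O(1),&j\ge K.\end{cases}$$
Here the first Jensen bound is used when $j\ge K$ and $\pi_j<t$, and the second is used otherwise.

Since $\sum_{j<K}\rho_j=1$, the leading terms contribute
$$\Phi_0=\mu\big(K-2+\tfrac12(r-K+1)\big)\log(1/t).$$
If $\ell=L^2t$, some term of (7) is at least $L^2t/r$. Lemma 7 then yields
$$\Phi\ge\Phi_0+\tfrac\mu{10}\log(L^2/r)-O(1).\tag{8}$$

*A better interior point.* Call $k$ the home column of the points in $B_k$. Choose disjoint sets $S_K,S_{K+1}$ of $\lceil tn\rceil$ points each. For $h\in[t/10,9/10]$, set $W_{ij}=h$ when $j\in\{K,K+1\}$ and $i\in S_j$. Set all other entries outside the home columns to $t/10$. Let the home entries complete the row sums, which makes them at least $1/20$.

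At $h=t/10$, we have $T(W)\le\operatorname{rank}W\le K-1$. At $h=9/10$, each home column contributes $1-o(1)$ to $T(W)$. Columns $K$ and $K+1$ each contribute at least $h^2/(h+1/10)=0.81$, so $T(W)>K$. Some intermediate $h$ therefore gives a feasible point.

At this point, $\ell=O(t)$ and every $b_j=O(t)$. Moreover $\beta_j\le(1-\rho_j)\log(1/t)+O(1)$ for $j<K$, and $\beta_j\le\frac12\log(1/t)+O(1)$ for $j\ge K$. Lemma 7 gives $\Phi\le\Phi_0+O(1)$.

Fix $L$ large enough that this point has $\ell<L^2t$ and a value below the bound (8). The objective is lower semicontinuous, and infinite where an entry of $U$ vanishes. It therefore attains its minimum over $\mathcal R$ at some $U_0>0$ with $\ell<L^2t$. This is a local minimizer of (1), and $\|U_0^Ty\|=o(1)$.

*Distance to the global minimizers.* Repeat the construction with home column $a$ for $G_a$ and a single set $S_{K+1}$. Now $T(W)\le K$ at one endpoint and $T(W)>K$ at the other. The resulting feasible point has $b_j=O(t)$, $\beta_j\le\log(10/t)=o(\Delta^2)$ and $\alpha=1-o(1)$. Its value is thus at most $-(1-o(1))\Delta^2/(4K)$.

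Since $\beta_j\ge0$, the lower bound in Lemma 7 shows that every global minimizer $\hat U$ has $\alpha\ge1/4-o(1)$. Hence
$$\|\hat U-U_0\|\ge\|\hat U^Ty\|-\|U_0^Ty\|\ge1/2-o(1).\qquad∎$$

## 4 No spurious local minima with column balancing

We now prove Theorem 4. The counterexamples of [1] work because a few active constraints block the descent directions of the unperturbed problem. Here, the penalty makes the rows within each cluster nearly equal, so a descent direction can be routed around the rows that are blocked.

Throughout this section, Assumption A holds with $v=0$, and $U$ is $\epsilon$-critical. Put $t=2\sqrt{\epsilon/(nr)}$. We use (6) only through its consequence
$$\langle(C+\lambda I)\dot U,\dot U\rangle>-\tfrac14\|\dot U\|^2\quad\text{for all tangent }\dot U\ne0\text{ supported on }\{U_{ij}>t\}.\tag{9}$$

### 4.1 Global structure

Call a pair $(a,j)$ *heavy* if $U_{ij}>t$ for at least three quarters of the points $i\in G_a$, and *light* otherwise. Define
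$$E=(I-Z_\star)U,\qquad p_{aj}=\sqrt{r/n}\sum_{i\in G_a}U_{ij},\qquad\ell=\sum_{(a,j)\text{ light}}p_{aj}.$$
The matrix $(p_{aj})$ has column sums $1$ and row sums $r|G_a|/n$.

**Lemma 8.** *We have $\|E\|\le2\sqrt K\nu/\lambda+\sqrt{2\epsilon/\lambda}$ and $\ell\le2r(\sqrt\epsilon+\|E\|)$.*

*Proof.* Since $Z_\star$ is doubly stochastic, $Z_\star U\in\mathcal P$. Use it as $U'$ in (5). Since $H^TE=0$ and $\|Z_\star U\|\le\sqrt K$,
$$\epsilon\ge\lambda\|E\|^2+\langle NU,E\rangle\ge\tfrac\lambda2\|E\|^2-\nu\sqrt K\|E\|.$$
This gives the first bound.

Let $\bar U_{aj}$ be the mean of column $j$ on $G_a$, and let $E_{aj}$ be the corresponding subvector of $E$. If $(a,j)$ is light, more than a quarter of its entries of $U$ are at most $t$. Hence $\bar U_{aj}\le t+2\|E_{aj}\|/\sqrt{|G_a|}$. Multiply by $\sqrt{r/n}\,|G_a|$ and sum over light pairs. Cauchy–Schwarz gives $\ell\le r(t\sqrt{nr}+2\|E\|)$. ∎

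The next lemma is a robust form of the classical fact that the vertices of a transportation polytope are supported on forests.

**Lemma 9.** *The heavy pairs form a forest in the bipartite graph of clusters and columns.*

*Proof.* Suppose that $a_1,j_1,a_2,\dots,a_k,j_k$ is a cycle of heavy pairs, with indices taken modulo $k$. Let $T_l$ be the set of $i\in G_{a_l}$ whose entries in columns $j_{l-1}$ and $j_l$ both exceed $t$. Then $|T_l|\ge m/2$.

Let column $j_l$ of $\dot U$ be
$$\frac{\mathbf 1_{T_l}}{|T_l|}-\frac{\mathbf 1_{T_{l+1}}}{|T_{l+1}|},$$
and let the other columns vanish. This direction is tangent, is supported on $\{U_{ij}>t\}$, and has $\|\dot U\|^2\le4k/m$. Column $j_l$ of $H^T\dot U$ is $e_{a_l}-e_{a_{l+1}}$, so
$$\tfrac1m\langle HDH^T\dot U,\dot U\rangle=-\tfrac2m\sum_lD_{a_la_{l+1}}\le-\tfrac12\|\dot U\|^2.$$
Since $\lambda+\nu\le1/4$, this contradicts (9). ∎

*Proof of Theorem 4(a).* Let $\epsilon=0$ and $Z=UU^T$. If $c\ge1$ columns have degree at least two in the forest, then $2c\le c+K-1$, so $c\le K-1$. In every other column, $1-\sum_ap_{aj}^2$ is at most twice the light mass of that column. Therefore
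$$\frac1n\sum_a\sum_{i\in G_a,\,i'\notin G_a}Z_{ii'}=\frac1r\sum_j\Big(1-\sum_ap_{aj}^2\Big)\le\frac{K-1}r+4\|E\|.$$
Since $Z\mathbf 1=\mathbf 1$, the quantity $K-\langle Z,Z_\star\rangle$ is at most $n/m$ times the left side. Also,
$$\|Z-Z_\star\|^2\le\operatorname{tr}Z+K-2\langle Z,Z_\star\rangle=\|E\|^2+K-\langle Z,Z_\star\rangle.$$
The claim follows from $\|E\|\le2\sqrt K\nu/\lambda\le\sqrt K\le n/m$. ∎

### 4.2 Distance to a planted factor

From now on, assume the hypotheses of Theorem 4(b), with $r=qK$. Lemma 8 gives
$$\ell\le4r\big(\sqrt{\epsilon/\lambda}+\sqrt K\nu/\lambda\big)\le\lambda/(\kappa r).$$

**Lemma 10.** *There is $\Sigma\in\{0,1\}^{K\times r}$, with column sums $1$ and row sums $q$, such that $|p_{aj}-\Sigma_{aj}|\le\ell$ for all $a,j$.*

*Proof.* Light entries are at most $\ell$. For a heavy pair $(a,j)$, delete its edge from the forest and let $\mathcal S$ be the component containing $a$.

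Add the row sums of $p$ over the clusters in $\mathcal S$, and subtract the column sums over the columns in $\mathcal S$. The result is an integer. It equals $p_{aj}$ plus a signed sum of distinct light entries, because all other heavy entries cancel or do not appear. So $p_{aj}$ is within $\ell$ of $0$ or $1$.

Rounding all entries changes each row and column sum by at most $r\ell<1$. These sums are integers before and after rounding, so they are preserved. ∎

Put $V=\sqrt{qm}\,U$, $V_\star=H\Sigma$ and $Y=V-V_\star$. Let $a(j)$ be the cluster that $\Sigma$ assigns to column $j$. Call an entry $(i,j)$ *off* if $i\notin G_{a(j)}$, and put $S=\sum_{\rm off}V_{ij}$. By Lemma 10, the off entries of each column of $V$ sum to at most $m\ell$.

If $u\in\mathbb R^K$ sums to zero, its positive and negative parts have the same $\ell_1$ norm. For any $a$, that norm is at most $\sum_{b\ne a}|u_b|$. Hence $u^TDu\ge-2\kappa(\sum_{b\ne a}|u_b|)^2$. Applied to the columns of $H^T\dot U$, this shows that every tangent $\dot U$ satisfies
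$$\langle(C+\lambda I)\dot U,\dot U\rangle\ge\frac\lambda2\|\dot U\|^2-\frac{2\kappa}m\sum_j\Big(\sum_{i\notin G_{a(j)}}|\dot U_{ij}|\Big)^2.\tag{10}$$

*Proof of Theorem 4(b).* The rows of $Y$ sum to zero, so
$$\langle CV_\star,Y\rangle=\sum_{\rm off}g_{i,a(j)}V_{ij}\ge3\lambda S-q\Gamma,\qquad\langle V_\star,Y\rangle=-S.$$
The inequality uses that the rows of $V$ sum to $q$. By (10) and $2\kappa\ell\le\lambda$,
$$\langle(C+\lambda I)Y,Y\rangle\ge\tfrac\lambda2\|Y\|^2-\lambda S.$$
Condition (5) with $U'=U_\star$ reads $\langle(C+\lambda I)(V_\star+Y),Y\rangle\le qm\epsilon$. Combining these estimates gives
$$\lambda S+\tfrac\lambda2\|Y\|^2\le q(m\epsilon+\Gamma).\tag{11}$$
Since $\|Y\|^2=qm\|U-U_\star\|^2$, this proves the first inequality.

For the second, put $\xi_{ib}=g_{ib}-D_{ab}$. Then $(3\lambda-g_{ib})_+\le(|\xi_{ib}|-\frac12)_+\le\frac12\xi_{ib}^2$, so
$$\Gamma\le K\|NH\|^2\le Kn\nu^2=K^2m\nu^2.\tag{12}$$

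If $\Gamma=0$, every second-order critical point is a planted factor. This includes a global minimizer. By symmetry, all planted factors are then global minimizers. ∎

### 4.3 Uniqueness

*Proof of Theorem 4(c).* Let $\epsilon=0$ and $\omega=r^2\nu^2/\lambda$, so that $h=2\omega/\zeta$. By (11) and (12),
$$S\le\omega m,\qquad\|Y\|^2\le2\omega m\le\zeta m.$$
We claim that, whenever $a(j)=b\ne a$, at most $3\zeta m$ points $i\in G_a$ have $V_{ij}>0$.

Put $z=e_j-\frac1q\sum_{k:a(k)=a}e_k$ and $u=(\lambda I+N)Yz$. For $i\in G_a$, the entry $(Yz)_i$ is nonnegative and at most twice the off mass of row $i$. Since $\|z\|^2\le2$,
$$\sum_{i\in G_a}|u_i|\le2\lambda S+\nu\sqrt{2m}\,\|Y\|\le\big(2\lambda+2\sqrt\lambda/r\big)\omega m\le\omega m.$$
Hence at most $\zeta m$ points of $G_a$ have $|u_i|>h/2$. Also, at most $\|Y\|^2\le\zeta m$ points of $G_a$ have $V_{ik}=0$ for some $k$ with $a(k)=a$.

Consider the remaining points $i\in G_a$ with $V_{ij}>0$. Their rows are positive on the support of $z$. By (5) and linear programming duality, there are multipliers such that
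$$((C+\lambda I)V)_{ik}=\alpha_i+\beta_k\quad\text{whenever }V_{ik}>0.$$
Since $\mathbf 1^Tz=0$ and $V_\star z=H(e_b-e_a)$, these points satisfy
$$\beta^Tz=((C+\lambda I)Vz)_i=g_{ib}-\lambda+\tfrac1m(DH^TYz)_a+u_i.$$
Their margins therefore lie in a single interval of length $h$. By hypothesis there are at most $\zeta m$ of them, which proves the claim.

Now let $U$ and $U'$ be second-order critical points. Permute the columns of $U'$ so that both have the same $\Sigma$, and put $\dot U=U-U'$. Each column of $\dot U$ has at most $6K\zeta m$ nonzero off entries. Add (5) at the two points, and then apply (10) and Cauchy–Schwarz:
$$0\ge\langle(C+\lambda I)\dot U,\dot U\rangle\ge\big(\tfrac\lambda2-12\kappa K\zeta\big)\|\dot U\|^2=\tfrac\lambda{10}\|\dot U\|^2.$$
So $U=U'$. A second-order critical point exists because $f$ attains its minimum on $\mathcal P$. ∎

## 5 Statistical and measurement models

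### 5.1 Gaussian mixtures

*Proof of Theorem 2.* Implied constants depend only on $K$ and $\kappa$. Put
$$\gamma^2=\frac1{8s}=\frac{\sigma^2}{\Delta^2}+\frac{2\sigma^4d}{m\Delta^4},$$
and take $s_0\ge1$, so that $\gamma\le1$. Translating the data only changes $v$ in Assumption A, so we may assume $\theta_1=0$.

*Spectral norm.* Write $X=H\Theta+\sigma\Xi$. Then $C$ has the form in Assumption A, with $D_{ab}=\|\theta_a-\theta_b\|^2/\Delta^2$ and
$$N=-\frac2{m\Delta^2}\Big[\sigma H\Theta\Xi^T+\sigma\Xi\Theta^TH^T+\sigma^2(\Xi\Xi^T-dI)\Big].$$
With probability $1-o(1)$, we have $\|\Xi\Theta^T\|=O(\Delta\sqrt n)$ by the law of large numbers, and $\|\Xi\Xi^T-dI\|_{\rm op}=O(n+\sqrt{nd})$ by [20, Theorem 4.6.1]. We may therefore take $\nu=O(\gamma)$. For large $s_0$, this satisfies $\nu\le\lambda^2/(8\kappa r^3)$.

*Distribution of the margins.* Let $\bar x_a$ and $\bar z_a$ denote means over $G_a$. For $i\in G_a$, direct substitution gives
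$$g_{ib}=D_{ab}+e_{ab}+\frac{2\sigma}{\Delta^2}\langle z_i-\bar z_a,\bar x_a-\bar x_b\rangle,$$
$$e_{ab}=\frac2{\Delta^2}\Big[\sigma\langle\theta_a,\bar z_a-\bar z_b\rangle+\sigma\langle\bar z_a,\bar x_a-\bar x_b\rangle-\frac{\sigma^2d}m\Big].$$
The residuals $z_i-\bar z_a$ are independent of the cluster means. Conditionally on the means, the margins $(g_{ib})_{i\in G_a}$ thus have the joint law of
$$D_{ab}+e_{ab}+\gamma_{ab}(\xi_i-\bar\xi),\qquad\gamma_{ab}=2\sigma\|\bar x_a-\bar x_b\|/\Delta^2,\tag{13}$$
where the $\xi_i$ are $m$ independent standard normals with average $\bar\xi$.

The variable $e_{ab}$ has mean zero and variance $O(\gamma^2/m)$. The variable $\gamma_{ab}^2$ is a scaled noncentral chi-square. Its mean lies in $[4\gamma^2,4D_{ab}\gamma^2]$, and its variance is at most $8/m$ times its squared mean. By Chebyshev's inequality, with probability $1-o(1)$,
$$|e_{ab}|\le\lambda\quad\text{and}\quad\gamma^2\le\gamma_{ab}^2\le4(1+\lambda)D_{ab}\gamma^2\qquad\text{for all }a\ne b.$$
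In the estimates below, we condition on cluster means with these properties.

*Part (a).* By (13) and the Glivenko–Cantelli theorem, with probability $1-o(1)$ every interval of length $h$ contains at most $(h/\gamma+\zeta/2)m$ of these margins. The length $h$ in Theorem 4(c) is a constant multiple of $\gamma^2$. So $h/\gamma\le\zeta/2$ for large $s_0$, and Theorem 4(c) applies.

*Parts (b) and (c).* Since $D_{ab}\ge1$,
$$\frac{(D_{ab}-4\lambda)^2}{2\gamma_{ab}^2}\ge\frac{(1-4\lambda)^2}{1+\lambda}\,s\ge(1-9\lambda)s.$$
Gaussian tail bounds applied to (13) give
$$\mathbb P(g_{ib}<3\lambda)\le e^{-(1-9\lambda)s},\qquad\mathbb E(3\lambda-g_{ib})_+\le\gamma_{ab}\,e^{-(1-9\lambda)s}.$$
For large $s_0$, the second bound gives $\mathbb E[2\Gamma/(\lambda m)]\le e^{-(1-9\lambda)s}$. Markov's inequality and Theorem 4(b) prove part (b).

If $(1-10\lambda)s\ge\log n$, the first bound shows that some margin is below $3\lambda$ with probability at most $Ke^{-\lambda s}=o(1)$. Theorem 4(b) then proves part (c). ∎

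**Remark 11.** The proof applies simultaneously to all $\lambda$ in a fixed interval $[\lambda_0,\lambda_1]\subset(0,1/20]$, with $\lambda_1$ in the exponents, because $\Gamma$ increases with $\lambda$. This permits a data-driven penalty. Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the eigenvalues of the centered Gram matrix, and set
$$\Lambda=(1-c)\Lambda_K+c\Lambda_1.$$
The centered noiseless Gram matrix has rank less than $K$, and its top eigenvalue lies between $m\Delta^2/2$ and $K\kappa m\Delta^2/2$. By Weyl's inequality on $\mathbf 1^\perp$, this choice corresponds to $\lambda\in[c-\nu,\,cK\kappa+\nu]$. Any sufficiently small constant $c$ therefore works, without knowledge of $\sigma$ or $\Delta$.

### 5.2 Stochastic block model

*Proof of Corollary 5.* The cost has the form in Assumption A, with $D=\mathbf 1\mathbf 1^T-I$, with $v$ a multiple of $\mathbf 1$, and with
$$N=\frac{p_{\rm in}I-(A-\mathbb EA)}{m(p_{\rm in}-p_{\rm out})}.$$
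With probability $1-o(1)$, we have $\|A-\mathbb EA\|_{\rm op}=O(\sqrt{\log n})$ by [21, Theorem 5.2]. So we may take $\nu=o(1)$.

The quantity $m(p_{\rm in}-p_{\rm out})g_{ib}$ is the difference of independent ${\rm Bin}(m-1,p_{\rm in})$ and ${\rm Bin}(m,p_{\rm out})$ variables. The Chernoff bound with $e^t=\sqrt{\alpha/\beta}$ gives
$$\mathbb P(g_{ib}<3\lambda)\le\exp\Big(1+3\lambda tm(p_{\rm in}-p_{\rm out})-m(\sqrt{p_{\rm in}}-\sqrt{p_{\rm out}})^2\Big).$$
The right side is $e\,n^{-(\sqrt\alpha-\sqrt\beta)^2/K+O(\lambda)}$, which is $o(1/n)$ for small $\lambda$. A union bound and Theorem 4(b) finish the proof. ∎

### 5.3 Restricted isometries

*Proof of Corollary 6.* Let $U$ be a second-order critical point of $F$. Put $M=UU^T-Z_\star$ and $\mathcal E=\mathcal A^*\mathcal A-\mathrm{Id}$, and let $N$ be the symmetric part of $\mathcal E(M)$.

By polarization, $|\langle\mathcal E(M),uu^T\rangle|\le\delta\|M\|$ for every unit vector $u$. Since $\|M\|^2\le r+K\le r^2$, we have
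$$\|N\|_{\rm op}\le\nu:=\delta\|M\|\le\delta r.$$
So the fixed matrix $C=-Z_\star+N$ satisfies the hypotheses of Theorem 4(b), with $\kappa=1$ and $\lambda=1/8$.

Writing $\dot M=U\dot U^T+\dot UU^T$, we compute
$$\nabla F(U)=(C+\lambda I)U,\qquad\langle\nabla^2F(U)[\dot U],\dot U\rangle=\langle(C+\lambda I)\dot U,\dot U\rangle+\tfrac12\langle\mathcal E(\dot M),\dot M\rangle.$$
The last term is at most $2\delta\|\dot U\|^2$, and $2\delta<1/4$. Hence $U$ satisfies (5) and (9) for this $C$, with $\epsilon=0$. These are the only conditions used to prove the bound in Theorem 4(b). Therefore
$$\|U-U_\star\|^2\le16K^2\delta^2\|M\|^2\le64K^2\delta^2\|U-U_\star\|^2,$$
where the last step uses $\|U\|_{\rm op}=\|U_\star\|_{\rm op}=1$. Since $64K^2\delta^2<1$, we get $U=U_\star$. ∎

## 6 Convergence of projected gradient descent

We use the following case of [22, Theorem 2.9]. Let $\phi$ be semialgebraic and continuous on its closed domain, and let $(y_k)$ be a bounded sequence in that domain. Suppose there are $a,b>0$ such that, for all $k$,
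$$\phi(y_{k+1})\le\phi(y_k)-a\|y_{k+1}-y_k\|^2,$$
and $\phi$ has a subgradient at $y_{k+1}$ of norm at most $b\|y_{k+1}-y_k\|$. Then $(y_k)$ converges.

### 6.1 Piecewise affine gradient maps

Call a map $T$ on a Euclidean space *admissible* if $T=\nabla\psi$ for a strongly convex $\psi$, and $T$ is affine on each of finitely many closed full-dimensional polyhedra that cover the space. Its Jacobians on these pieces are symmetric. It is bi-Lipschitz, so preimages of null sets are null.

Call a point *expanding* if a single vector $v$ satisfies $v^TJv>\|v\|^2$ for the Jacobian $J$ of every piece containing that point.

At any point $y$, we have $T(y+w)=T(y)+T_y(w)$ for small $w$, where $T_y$ is admissible and positively homogeneous. Its pieces are the tangent cones of the pieces containing $y$, with the same Jacobians.

**Lemma 12.** *For an admissible map, the points whose orbits converge to an expanding fixed point form a null set.*

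*Proof.* The expanding fixed points can be covered by countably many open balls, each centered at one such point $y$, on which $T$ is a translate of $T_y$. An orbit that converges to an expanding fixed point eventually stays in one of these balls. It therefore suffices to prove the following claim.

*Claim.* If $T$ is admissible and positively homogeneous, with conical pieces, and $0$ is expanding, then the points with bounded orbit form a null set.

We use induction on the dimension. Let $(y_k)$ be a bounded nonzero orbit, and put $u_k=y_k/\|y_k\|$. Then $u_{k+1}=T(u_k)/\|T(u_k)\|$, so $\langle T(u_k),u_{k+1}-u_k\rangle\ge0$. Strong convexity gives
$$\psi(u_{k+1})\ge\psi(u_k)+a\|u_{k+1}-u_k\|^2.$$
Moreover, $T(u_k)-T(u_{k+1})$ is a subgradient at $u_{k+1}$ of $-\psi$ restricted to the unit sphere. By [22], $u_k$ converges to a unit vector $u$. It satisfies $T(u)=\rho u$, and $\rho\le1$ because the orbit is bounded.

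Fix any unit vector $u$ with $T(u)=\rho u$ and $\rho\le1$. The Jacobian $J$ of every piece containing $u$ satisfies $Ju=\rho u$, and therefore preserves $u^\perp$. The tangent cones of these pieces contain the line $\mathbb Ru$. Hence, on an open cone $\mathcal C_u$ around $u$,
$$T(cu+w)=\rho cu+T'(w),\qquad w\perp u,$$
where $T'$ is the restriction of $T_u$ to $u^\perp$.

Write the expanding vector at $0$ as $v=cu+v'$ with $v'\perp u$. For each of these Jacobians,
$$v'^TJv'=v^TJv-\rho c^2>\|v'\|^2.$$
In dimension one this is impossible, so no bounded nonzero orbit exists. In higher dimensions it shows that $0$ is expanding for $T'$. By induction and Fubini's theorem, the points whose orbits are bounded and remain in $\mathcal C_u$ form a null set.

Countably many cones $\mathcal C_u$ cover all unit vectors $u$ of this kind. Every bounded nonzero orbit eventually remains in one of them. Since preimages of null sets are null, the claim follows. ∎

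### 6.2 Application to the iteration

*Proof of Theorem 3.* Identify the affine hull of $\mathcal P$ isometrically with a Euclidean space. Projection onto $\mathcal P$ factors through projection onto this hull, so the iteration is unchanged. Write $\nabla f(x)=Qx+c$ there, and put $M=I-\eta Q\succ0$. In the variable $y=M^{1/2}x$, the iteration (4) becomes
$$y_{k+1}=T(y_k),\qquad T(y)=(1-\tau)y+\tau M^{1/2}\,\Pi(M^{1/2}y-\eta c).$$
The projection $\Pi$ is piecewise affine, and it is the gradient of the convex function $\frac12\|z\|^2-\frac12\operatorname{dist}(z,\mathcal P)^2$. Since $\tau<1$, the map $T=\nabla\psi$ is admissible.

Let $\phi(y)=\frac12\|y\|^2-\psi(y)$. Convexity of $\psi$ gives $\phi(y_{k+1})\le\phi(y_k)-\frac12\|y_{k+1}-y_k\|^2$. Also $\nabla\phi(y_{k+1})=T(y_k)-T(y_{k+1})$. The iterates are bounded, so they converge by [22]. The limit $x$ satisfies $x=\Pi(z_0)$ with $z_0=x-\eta\nabla f(x)$, which is (5) with $\epsilon=0$.

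Suppose that (6) fails at $x$. Then some unit tangent direction $e$, supported on the positive entries of $x$, has $e^TQe<0$. Equivalently, $\chi:=e^TMe>1$.

For $z$ near $z_0$, every constraint active at $\Pi(z)$ is active at $x$, and so is unaffected by motion along $e$. Thus $\Pi(z+te)=\Pi(z)+te$ for small $t$. The Jacobian $P$ of $\Pi$ on any piece containing $z_0$ is therefore positive semidefinite with $Pe=e$, which implies $P\succeq ee^T$. For $v=M^{1/2}e$, the corresponding Jacobian $J$ of $T$ satisfies
$$v^TJv=(1-\tau)\chi+\tau(Me)^TP(Me)\ge(1-\tau)\chi+\tau\chi^2>\chi=\|v\|^2.$$
So the limit is an expanding fixed point. By Lemma 12, this occurs only for a null set of starting points. ∎

## 7 Conclusions and future work

Nonnegativity is compatible with a benign and stable landscape, provided the factor is suitably normalized. The trace constraint in (1) does not achieve this. Equal column sums together with a trace penalty do, and they reach the same sharp recovery threshold as the semidefinite program. Several questions remain.

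**Growing $K$ and $\kappa$.** Theorem 4 has explicit polynomial dependence on $r$ and $\kappa$, which we have not optimized. The semidefinite program attains the threshold for $K=O(\log n/\log\log n)$ with no bound on $\kappa$ [4]. We do not know whether the landscape is benign over this whole range.

**Unequal clusters.** For unequal sizes we prove only the approximate statement in Theorem 4(a). An exact statement may require column sums that adapt to the data.

**Few clusters.** The barrier counterexample needs every merged block to hold less than half of the points, which is why it requires $K\ge5$. Whether (1) with $\mu>0$ is benign for balanced mixtures with $K\le4$ remains open.

**Rates for first-order methods.** Section 2.1 gives a polynomial bound for a method that uses curvature. Theorem 3 uses only gradients, but it gives no rate.
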